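\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Bl}{\mathrm{Bl}_{\mathbf{0}}(\mathbb{C}^2)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{tp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
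\newtheorem{example}[theorem]{Example}

\title{A short proof of wall-crossing for Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavey, Gorsky, Oblomkov and Turner identified the birational models of the Hilbert scheme of points on the blown-up affine plane with Brill-Noether loci and their nested versions. We give a short, self-contained proof. The main step writes each space of sections as a product of spaces of alternating polynomials. By ordering the monomials in only one of the two sets of variables, we reduce this step to Hermite's identity for the floor function and the fact that power sums generate the symmetric polynomials.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth quasi-projective surface $X$, let $\Hilb^n(X)$ be the Hilbert scheme of its subschemes of length $n$. To a line bundle $\CL$ on this variety one attaches the \emph{model}
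\[ \Proj\Big(\bigoplus_{d\geq 0}H^0(\Hilb^n(X),\CL^{\otimes d})\Big). \]
The problem of describing these models goes back to \cite{ABCH}, where $X=\P^2$. Cavey, Gorsky, Oblomkov and Turner \cite{CGOT2} solved it for the blowup $X=\Bl$ of the plane at the origin. In this paper we give a simpler proof of their two main theorems.

Let $E\subseteq \Bl$ be the exceptional curve. On $\Hilb^n(\Bl)$, the subschemes meeting $E$ form a divisor $E_n$ and the nonreduced ones form a divisor $B$. As in \cite{CGOT2}, we put $\CO(k,m)=\CO(-kE_n-\frac m2B)$. The sections of this bundle will be identified with a space $A^m_{\geq k}$ of polynomials in $x_1,y_1,\dots,x_n,y_n$. It consists of the sums of products of $m$ alternating polynomials that vanish to order at least $k$ in each pair $(x_i,y_i)$; see Section \ref{sec:background}.

The models are obtained by adding a fat point at the origin. Set $U=\Hilb^n(\C^2\setminus\mathbf 0)$ and $N_k=n+k(k+1)/2$, and consider
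\[ \iota_k:U\to\Hilb^{N_k}(\C^2),\qquad I\mapsto (x,y)^k\cap I. \]
We write $X_k$ for the closure of $\iota_k(U)$, with its reduced structure.

\begin{theorem}[{\cite[Theorem 1.1]{CGOT2}}]\label{thm:main1}
Let $k\geq 0$. Then
\[ X_k\simeq \Proj\Big(\bigoplus_{m\geq 0}A^m_{\geq km}\Big), \]
and this variety is the model of $\Hilb^n(\Bl)$ attached to $\CO(k,1)$.
\end{theorem}

Likewise, write $X_{k,k+1}$ for the closure of $(\iota_k\times\iota_{k+1})(U)$ in $\Hilb^{N_k}(\C^2)\times\Hilb^{N_{k+1}}(\C^2)$, and $\CL(m_1,m_2)$ for the restriction of $\CO(m_1)\boxtimes\CO(m_2)$ to it.

\begin{theorem}[{\cite[Theorem 1.2]{CGOT2}}]\label{thm:main2}
Let $k\geq 0$. There is an isomorphism of bigraded rings
\[ \bigoplus_{m_1,m_2\geq 0}H^0(X_{k,k+1},\CL(m_1,m_2))\simeq\bigoplus_{m_1,m_2\geq 0}A^{m_1+m_2}_{\geq km_1+(k+1)m_2}, \]
and all of these sections extend to the ambient product. If $m_1,m_2>0$, then $X_{k,k+1}$ is the model of $\Hilb^n(\Bl)$ attached to $\CO(km_1+(k+1)m_2,m_1+m_2)$.
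\end{theorem}

By \cite[Proposition 2.11]{CGOT2}, the $X_k$ and $X_{k,k+1}$ are the Brill-Noether loci and their resolutions studied by Bayer, Chen and Jiang \cite{Bayer} and by Nakajima and Yoshioka \cite{NY}. We will not need this description.

The difficulty in both theorems is to show that products of determinants span all the sections. We prove this in the following form. Let $\Gamma(k,m)$ be the space of polynomials that transform by $\sgn^m$ under $S_n$, vanish to order at least $k$ where one of the $n$ points is at the origin, and vanish to order at least $m$ where two of them coincide.

\begin{theorem}\label{thm:product}
For all $k\geq 0$ and $m\geq 1$,
\[ \Gamma(k,m)=A^m_{\geq k}=\prod_{s=0}^{m-1}A^1_{\geq\lfloor (k+s)/m\rfloor}. \]
\end{theorem}

This statement follows from \cite{Haiman,Cavey,CGOT1,CGOT2}; our contribution is its proof. The argument in \cite{CGOT2} has three layers. It takes from \cite{CGOT1} the description of the sections of $\CO(k,m)$, which is derived there from Haiman's polygraph theorem \cite{Haiman}. It also takes from \cite{CGOT1} the classification of their trailing monomials by a set $\mathcal P(k,m)\subseteq\Z^{2n}$. It then decomposes $\mathcal P(k,m)$ as a Minkowski sum, which requires distributing the $y$-exponents among $m$ summands while keeping each summand in lexicographic order.

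We use none of these results. We order only the monomials in $x$, and keep the whole coefficient of the lowest one as a polynomial in $y$. This coefficient is an explicit product of linear forms times a partially symmetric polynomial. The linear forms split into $m$ groups by Hermite's identity, and the partially symmetric polynomial is handled by power sums. This is done in Section \ref{sec:algebra}. In Section \ref{sec:models} we deduce Theorems \ref{thm:main1} and \ref{thm:main2}. Since $\Gamma(k,m)$ is defined by orders of vanishing, the description of the sections comes out as a consequence. Section \ref{sec:base} adds a brief computation of the base loci.

Several ideas are borrowed. Comparing products of determinants with vanishing conditions through lowest terms is the method of Cavey \cite{Cavey}, and the divisibility by $y_i-y_j$ in Lemma \ref{lem:trailing} is his observation \cite[Section 3.2]{Cavey}. Our rounding of the $x$-exponents is, after reindexing, that of \cite[Lemma 6.20]{GKO} and \cite[Lemma 3.3]{CGOT2}. The use of partially symmetric coefficients is modeled on the dressed monopole operators of Coulomb branch algebras; see \cite[Section 6]{BFN} and \cite{Weekes}, and \cite{GKO} for the analogue on $\C^\times\times\C$ of the case $k=0$. Lemma \ref{lem:pullback} is the determinant computation in \cite[Proposition 4.1]{CGOT2}. Everything we need from these sources is proved below.

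\section{Background}\label{sec:background}

\subsection{Alternating polynomials}

Fix $n\geq 1$. The group $S_n$ acts on $R=\C[x_1,y_1,\dots,x_n,y_n]$ by permuting the pairs $(x_i,y_i)$. A product of subspaces of $R$ always means the linear span of the products of their elements. Put
\[ \fm_i=(x_i,y_i),\qquad \fp_{ij}=(x_i-x_j,\,y_i-y_j)\quad (i<j). \]
Each of these ideals is generated by linear forms, so the largest power of it containing a given polynomial defines a valuation, the \emph{order of vanishing}.

\begin{definition}
Let $A^0$ and $A^1$ be the spaces of symmetric and alternating polynomials in $R$, and let $A^m=(A^1)^m$ for $m\geq 1$. For $k,m\geq 0$ set
\[ A^m_{\geq k}=A^m\cap\bigcap_i\fm_i^k, \]
\[ \Gamma(k,m)=\Big\{f\in\bigcap_i\fm_i^k\cap\bigcap_{i<j}\fp_{ij}^m\ :\ wf=\sgn(w)^mf\text{ for all }w\in S_n\Big\}. \]
We write $A^m(N)$ when the number of points is $N$ rather than $n$.
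\end{definition}

For an $n$-element set $S=\{(a_1,b_1),\dots,(a_n,b_n)\}\subseteq\Z_{\geq0}^2$, let $\Delta_S=\det(x_i^{a_j}y_i^{b_j})$, defined up to sign. Antisymmetrizing monomials shows that $A^1_{\geq k}$ is spanned by those $\Delta_S$ with $a+b\geq k$ for all $(a,b)\in S$.

\subsection{Hilbert schemes}

We use the following classical facts \cite{Fogarty,Fogarty2}. For a smooth irreducible surface $X$, the scheme $\Hilb^n(X)$ is smooth and irreducible of dimension $2n$. The tautological bundle $\CT$, with fiber $H^0(\CO_Z)$ at $Z$, has determinant $\CO(1)=\CO(-\frac12B)$. For $X=\Bl$, the divisor $E_n$ is irreducible and its general point is a reduced subscheme.

On $\Hilb^n(\C^2)$, symmetric polynomials are functions by way of the Hilbert-Chow morphism, and $\Delta_S$ is regarded as the section $\bigwedge_{(a,b)\in S}x^ay^b$ of $\CO(1)$.

\begin{theorem}[{\cite[Propositions 2.6 and 2.12]{Haimanqt}}]\label{thm:plucker}
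These functions and sections give an isomorphism $\Hilb^n(\C^2)\simeq\Proj\bigoplus_{m\geq0}A^m$ over $\Spec A^0$, under which $\CO(1)$ is the twisting sheaf.
\end{theorem}

This is the Pl\"ucker embedding of the Hilbert scheme, and it is independent of the polygraph theorem. We do not assume that $A^m$ contains every section of $\CO(m)$.

Let $C\subseteq(\C^2)^n$ be the set of $n$-tuples of distinct nonzero points. It maps dominantly to $U$, and evaluation at the $n$ points trivializes the pullback of $\CT$ to $C$. A section of $\CO(m)$ on $U$ therefore gives a function on $C$ transforming by $\sgn^m$. This function is a polynomial, because the complement of $C$ has codimension two. We obtain injections
\begin{equation}\label{eq:poly}
H^0(U,\CO(m))\hookrightarrow\{f\in R: wf=\sgn(w)^mf\text{ for all }w\in S_n\}.
\end{equation}
They respect multiplication, and send the section defined by $f\in A^m$ to the polynomial $f$.

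\section{Algebraic structure of the section ring}\label{sec:algebra}

This section proves Theorem \ref{thm:product}. We first record the form in which it will be applied. Zeroth powers are understood to be $A^0$.

\begin{corollary}\label{cor:chamber}
Let $k,m_1,m_2\geq 0$, and put $m=m_1+m_2$ and $K=km_1+(k+1)m_2$. Then
\[ \big(A^1_{\geq k}\big)^{m_1}\big(A^1_{\geq k+1}\big)^{m_2}=A^m_{\geq K}=\Gamma(K,m). \]
\end{corollary}

\begin{proof}
If $m=0$, all three spaces are $A^0$. Otherwise $\lfloor(K+s)/m\rfloor$ equals $k$ for $0\leq s<m_1$ and $k+1$ for $m_1\leq s<m$, and Theorem \ref{thm:product} applies.
\end{proof}

\subsection{Trailing parts}

Write a nonzero $f\in R$ as $\sum_{\bbb}x^{\bbb}f_{\bbb}$, with $\bbb\in\Z_{\geq0}^n$ and $f_{\bbb}\in\C[y_1,\dots,y_n]$. Its \emph{trailing exponent} is the lexicographically smallest $\aaa$ with $f_{\aaa}\neq0$, and its \emph{trailing part} is $\tp(f)=x^{\aaa}f_{\aaa}$. Note that $\tp(fg)=\tp(f)\tp(g)$. We abbreviate $c_+=\max\{c,0\}$.

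\begin{definition}
For $\aaa=(a_1\leq\dots\leq a_n)\in\Z^n_{\geq0}$, let $W_{\aaa}\subseteq S_n$ be the stabilizer of $\aaa$, and put
\[ \Lambda_{\aaa}=\C[y_1,\dots,y_n]^{W_{\aaa}},\qquad
D_{\aaa}(k,m)=x^{\aaa}\prod_iy_i^{(k-a_i)_+}\prod_{i<j}(y_i-y_j)^{(m+a_i-a_j)_+}. \]
\end{definition}

The group $W_{\aaa}$ acts on $D_{\aaa}(k,m)$ by $\sgn^m$. Indeed, it is generated by the transpositions $(i\ i{+}1)$ with $a_i=a_{i+1}$, and such a transposition multiplies $(y_i-y_{i+1})^m$ by $(-1)^m$ and permutes the other factors.

\begin{lemma}\label{lem:trailing}
\leavevmode
\begin{enumerate}
\item[(a)] The trailing exponent $\aaa$ of a nonzero $f\in\Gamma(k,m)$ is weakly increasing, and $\tp(f)\in D_{\aaa}(k,m)\Lambda_{\aaa}$.
\item[(b)] For any weakly increasing $\aaa$, every nonzero $u\in D_{\aaa}(k,1)\Lambda_{\aaa}$ is the trailing part of an element of $A^1_{\geq k}$ that is homogeneous in $x$.
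\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{\bbb:f_{\bbb}\neq0\}$ is stable under $S_n$, so its smallest element $\aaa$ is weakly increasing. Since $f\in\fm_i^k$, the coefficient $f_{\aaa}$ is divisible by $y_i^{(k-a_i)_+}$.

Fix $i<j$ and put $d=a_j-a_i$. Let $h$ be the sum of the terms $x^{\bbb}f_{\bbb}$ with $b_i+b_j=a_i+a_j$ and $b_l=a_l$ for $l\neq i,j$. This is a component of $f$ for a multigrading in which $\fp_{ij}$ is homogeneous, so $h\in\fp_{ij}^m$. If $\bbb$ occurs in $h$, then both $\bbb$ and $(i\ j)\bbb$ are lexicographically at least $\aaa$, which forces $b_i,b_j\geq a_i$. Hence
\[ h=h'\cdot(x_ix_j)^{a_i}\prod_{l\neq i,j}x_l^{a_l}, \]
where $h'$ is homogeneous of degree $d$ in $x$ and has $f_{\aaa}$ as its coefficient of $x_j^d$. Monomials have order zero along $\fp_{ij}$, so $h'\in\fp_{ij}^m$. Among the generators $(x_i-x_j)^r(y_i-y_j)^{m-r}$ of this ideal, only those with $r\leq d$ contribute in $x$-degree $d$. Therefore $(y_i-y_j)^{(m-d)_+}$ divides $h'$, and so it divides $f_{\aaa}$.

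The divisors found are pairwise coprime, so $D_{\aaa}(k,m)$ divides $\tp(f)$. Both transform by $\sgn^m$ under $W_{\aaa}$, so the quotient lies in $\Lambda_{\aaa}$.

(b) The polynomial $u$ lies in every $\fm_i^k$ and is alternating under $W_{\aaa}$. Thus $\sum_{w\in S_n/W_{\aaa}}\sgn(w)\,wu$ lies in $A^1_{\geq k}$. Its trailing part is $u$, because $w\aaa>\aaa$ for $w\notin W_{\aaa}$.
\end{proof}

\subsection{Rounding}

Fix $m\geq1$. For an integer $c\geq 0$ and $0\leq s<m$, put $c^{(s)}=\lfloor(c+s)/m\rfloor$, and define $\aaa^{(s)}$ coordinatewise. Hermite's identity states that
\begin{equation}\label{eq:hermite}
c^{(0)}+\dots+c^{(m-1)}=c.
\end{equation}
(Both sides vanish at $c=0$ and increase by one when $c$ does.) The maps $c\mapsto c^{(s)}$ are monotone. Hence $\aaa^{(s)}$ is weakly increasing whenever $\aaa$ is, and
\begin{equation}\label{eq:plus}
(c-d)_+=\sum_{s}\big(c^{(s)}-d^{(s)}\big)_+ .
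\end{equation}

\begin{lemma}\label{lem:factor}
For weakly increasing $\aaa$ we have
\[ D_{\aaa}(k,m)=\prod_{s=0}^{m-1}D_{\aaa^{(s)}}\big(k^{(s)},1\big)\qquad\text{and}\qquad\Lambda_{\aaa}=\prod_{s=0}^{m-1}\Lambda_{\aaa^{(s)}}. \]
\end{lemma}

\begin{proof}
For the first equality, compare exponents. Use \eqref{eq:hermite} for $x_i$. Use \eqref{eq:plus} with $(c,d)=(k,a_i)$ for $y_i$, and with $(c,d)=(m+a_i,a_j)$ for $y_i-y_j$, noting that $(m+a_i)^{(s)}=1+a_i^{(s)}$.

The product $\prod_s\Lambda_{\aaa^{(s)}}$ is a subalgebra of $\Lambda_{\aaa}$, since $W_{\aaa}\subseteq W_{\aaa^{(s)}}$. The algebra $\Lambda_{\aaa}$ is generated by the power sums $\sum_{i:\,a_i=c}y_i^r$, and hence by the sums $\sum_{i:\,a_i\geq c}y_i^r$. Given $c$, choose $s$ so that $m$ divides $c+s$. Then $a_i\geq c$ if and only if $a_i^{(s)}\geq c^{(s)}$, so $\sum_{i:\,a_i\geq c}y_i^r$ lies in $\Lambda_{\aaa^{(s)}}$.
\end{proof}

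\begin{example}
Take $n=3$, $m=2$, $k=3$ and $\aaa=(0,1,2)$. Then $\aaa^{(0)}=(0,0,1)$, $\aaa^{(1)}=(0,1,1)$, $k^{(0)}=1$ and $k^{(1)}=2$, and the first equality reads
\[ x_2x_3^2\,y_1^3y_2^2y_3(y_1-y_2)(y_2-y_3)=\big[x_3\,y_1y_2(y_1-y_2)\big]\cdot\big[x_2x_3\,y_1^2y_2y_3(y_2-y_3)\big]. \]
The algebra $\Lambda_{\aaa}=\C[y_1,y_2,y_3]$ is generated by $y_3,\ y_1+y_2+y_3\in\Lambda_{\aaa^{(0)}}$ and $y_2+y_3\in\Lambda_{\aaa^{(1)}}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $P=\prod_sA^1_{\geq k^{(s)}}$. The $k^{(s)}$ add up to $k$, and an alternating polynomial lies in every $\fp_{ij}$, so $P\subseteq A^m_{\geq k}\subseteq\Gamma(k,m)$.

The space $\Gamma(k,m)$ is graded by degree in $x$. Let $f\in\Gamma(k,m)$ be nonzero and homogeneous in $x$, with trailing exponent $\aaa$. By Lemmas \ref{lem:trailing}(a) and \ref{lem:factor}, $\tp(f)$ is a sum of products $u_0\cdots u_{m-1}$ with $0\neq u_s\in D_{\aaa^{(s)}}(k^{(s)},1)\Lambda_{\aaa^{(s)}}$. Replace each $u_s$ by the element of $A^1_{\geq k^{(s)}}$ given by Lemma \ref{lem:trailing}(b). The result is a polynomial $g\in P$, homogeneous of the same $x$-degree as $f$, with $\tp(g)=\tp(f)$. So $f-g\in\Gamma(k,m)$ is zero or has a larger trailing exponent. There are finitely many exponents of a given degree, so repeating this step shows that $f\in P$.
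\end{proof}

\section{The birational models}\label{sec:models}

\subsection{Sections of line bundles}

Each of $X_k$, $X_{k,k+1}$ and $\Hilb^n(\Bl)$ is an integral variety receiving a dominant map from $U$. Sections of line bundles on them are therefore determined by their pullbacks to $U$, which we view as polynomials by \eqref{eq:poly}.

\begin{lemma}\label{lem:pullback}
We have $\iota_k^*\CO(1)\simeq\CO(1)$, and $\iota_k^*$ maps $A^0(N_k)$ onto $A^0$ and $A^1(N_k)$ onto $A^1_{\geq k}$.
\end{lemma}

\begin{proof}
On $A^0(N_k)$, the pullback sets $x_i=y_i=0$ for $i>n$. It sends the $S_{N_k}$-orbit sum of a monomial in the first $n$ pairs to its $S_n$-orbit sum, so it is onto.

For $I\in U$, the Chinese remainder theorem gives
\[ \C[x,y]/\iota_k(I)=\C[x,y]/(x,y)^k\ \oplus\ \C[x,y]/I. \]
The first summand has a fixed basis of monomials, indexed by $\Sigma=\{(a,b):a+b<k\}$. This identifies $\iota_k^*\CO(1)$ with $\CO(1)$. All other monomials lie in the second summand, which has dimension $n$. So for $|S|=N_k$, the section $\Delta_S=\bigwedge_{(a,b)\in S}x^ay^b$ pulls back to zero unless $\Sigma\subseteq S$, and in that case it pulls back to $\pm\Delta_{S\setminus\Sigma}$. These determinants span $A^1_{\geq k}$.
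\end{proof}

\begin{proposition}\label{prop:sections}
For all $k,m,m_1,m_2\geq0$, pullback to $U$ gives
\[ H^0(X_k,\CO(m))=A^m_{\geq km},\qquad H^0(X_{k,k+1},\CL(m_1,m_2))=A^{m_1+m_2}_{\geq km_1+(k+1)m_2}. \]
All of these sections are restricted from $A^m(N_k)$ and $A^{m_1}(N_k)\otimes A^{m_2}(N_{k+1})$, respectively.
\end{proposition}

\begin{proof}
Let $(X,\CL)$ be either variety with its line bundle. In the first case put $(m_1,m_2)=(m,0)$, and in both cases let $m$ and $K$ be as in Corollary \ref{cor:chamber}. The restricted sections generate $\CL$ by Theorem \ref{thm:plucker}. By Lemma \ref{lem:pullback} and Corollary \ref{cor:chamber} they form the space $A^m_{\geq K}=\Gamma(K,m)$.

It remains to show that any section $f$ of $\CL$ lies in $\Gamma(K,m)$. It transforms by $\sgn^m$, by \eqref{eq:poly}. Let $v$ be the order of vanishing along some $\fm_i$ or $\fp_{ij}$. The dominant map $C\to X$ lets us restrict $v$ to the function field of $X$. By Theorem \ref{thm:plucker}, $X$ is proper over an affine variety whose functions pull back into $R$, where $v\geq0$. By the valuative criterion, $v$ has a center on $X$. Choose a section $g\in\Gamma(K,m)$ that does not vanish at this center. Then $f/g$ is regular there, so $v(f)\geq v(g)$. Thus $f$ satisfies each vanishing condition in the definition of $\Gamma(K,m)$.
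\end{proof}

\begin{corollary}\label{cor:blowup}
For all $k,m\geq0$, restriction to $U$ gives
\[ H^0(\Hilb^n(\Bl),\CO(k,m))=A^m_{\geq k}. \]
\end{corollary}

\begin{proof}
The complement of $U$ in $\Hilb^n(\C^2)=X_0$ is the fiber over $\mathbf 0$ of the map from the $2n$-dimensional universal subscheme to $\C^2$. All fibers of this map are translates of one another, so the complement has codimension two. Hence $H^0(U,\CO(m))=H^0(X_0,\CO(m))=A^m$ by Proposition \ref{prop:sections}.

In $\Hilb^n(\Bl)$ the complement of $U$ is $E_n$. So the sections of $\CO(k,m)$ are the $f\in A^m$ that vanish to order at least $k$ along $E_n$. This order can be computed on the space of tuples $(p_1,\dots,p_n)$ of distinct points of $\Bl$, which is an \'etale cover of the locus of reduced subschemes. There the trivialization of $\CT$ used in \eqref{eq:poly} extends, and $E_n$ pulls back to the sum of the divisors $\{p_i\in E\}$. The order of a polynomial along $\{p_i\in E\}$ is its order along $\fm_i$, so the condition is $f\in\bigcap_i\fm_i^k$.
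\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
The identifications above respect multiplication. So Proposition \ref{prop:sections} gives the first assertion of Theorem \ref{thm:main2}, and shows that the section ring of $(X_k,\CO(1))$ is $\bigoplus_mA^m_{\geq km}$.

A variety that is projective over an affine variety is the $\Proj$ of the section ring of any ample line bundle on it. By Theorem \ref{thm:plucker}, this applies to $\CO(1)$ on $X_k$, and to $\CL(m_1,m_2)$ on $X_{k,k+1}$ when $m_1,m_2>0$. By Proposition \ref{prop:sections} and Corollary \ref{cor:blowup}, these two section rings equal those of $\CO(k,1)$ and $\CO(km_1+(k+1)m_2,m_1+m_2)$ on $\Hilb^n(\Bl)$.
\end{proof}

\section{Base loci of line bundles}\label{sec:base}

Theorem \ref{thm:product} also determines the base loci. Write $|Z\cap E|$ for the length of the scheme $Z\cap E$.

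\begin{corollary}\label{cor:base}
Let $k\geq0$ and $m\geq1$. A point $Z\in\Hilb^n(\Bl)$ is a base point of $\CO(k,m)$ if and only if $|Z\cap E|>k/m+1$.
\end{corollary}

\begin{proof}
First let $m=1$, and let $\CT_k$ be the bundle with fiber $H^0(\CO_Z(-kE))$. The natural map $\CT_k\to\CT$ is an isomorphism over $U$, and its determinant vanishes to order $k$ at a general point of $E_n$. Hence $\det\CT_k=\CO(k,1)$. By Corollary \ref{cor:blowup}, the sections of this bundle are spanned by wedge products of elements of $(x,y)^k$. So $Z$ is a base point exactly when the map of $\C[x,y]$-modules
\[ (x,y)^k\to H^0(\CO_Z(-kE)) \]
is not surjective. Its cokernel is supported at the origin, so by Nakayama's lemma we may reduce the target modulo $(x,y)$. Since $x$ and $y$ generate the ideal of $E\simeq\P^1$, we are left with the restriction map $H^0(\CO_{\P^1}(k))\to H^0(\CO_{Z\cap E}(k))$. It fails to be surjective exactly when $|Z\cap E|>k+1$.

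For general $m$, Theorem \ref{thm:product} shows that the base locus is the union of the base loci of the $\CO(k^{(s)},1)$. This union is given by $|Z\cap E|>\lfloor k/m\rfloor+1$, which is equivalent to the stated inequality.
\end{proof}

\begin{remark}
The bound in Corollary \ref{cor:base} agrees with \cite[Theorem 5.4]{CGOT2}. The statement in \cite[Theorem 1.4]{CGOT2} has $k/m$ in place of $k/m+1$. This appears to be a misprint, since for $n=1$ the bundle $\CO(0,1)$ is trivial and has no base points.
\end{remark}

\end{document}
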